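\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A convexity proof of Sobolev instability]{A convexity proof of Sobolev instability for the cubic NLS equation with convolution potentials on irrational tori}
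\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of two theorems of Giuliani on the cubic NLS equation with a convolution potential on two dimensional irrational tori. The first provides solutions of small mass whose $H^s$ norm, $s>1$, grows by any given factor in polynomial time. The second is the long-time $H^s$-instability of the origin. We replace the toy model of Colliander, Keel, Staffilani, Takaoka and Tao by a resonant model carried by two spirals of rectangles. In this model the initial datum is explicit and the energy transfer follows from one convexity inequality. No shadowing of heteroclinic orbits and no normal form is needed. The proof also covers square and rational tori.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the growth of Sobolev norms for the defocusing equation
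\begin{equation}\label{NLS}
-\ii\partial_t u=-\Delta u+W*u+|u|^2u,\qquad x\in\T^2_{(1,\omega)}:=(\R/2\pi\Z)\times(\R/2\pi\omega^{-1}\Z),
\end{equation}
where $\omega\ge1$ and $W$ is a time-independent potential with real Fourier coefficients. The conservation laws control the $H^1$ norm, so growth in $H^s$ with $s>1$ means that energy moves to high frequencies. Bourgain \cite{Bo} asked how large such growth can be.

For $\omega=1$ and $W=0$, Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} found solutions that start arbitrarily small in $H^s$ and later become arbitrarily large. Guardia and Kaloshin \cite{GK} estimated the time this takes, and Guardia \cite{Gu} allowed convolution potentials. On irrational tori most resonances disappear \cite{SW}. Giuliani and Guardia \cite{GG} recovered them approximately, by dilating the lattice according to a rational approximation of $\omega$. Giuliani \cite{Gi} then treated irrational tori and potentials together, and proved the two theorems considered here.

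These instability results rest on two substantial constructions. One is a frequency set made of $N$ generations with $2^{N-1}$ points each. The other is an orbit of the associated toy model that shadows a non-transversal chain of heteroclinic connections (see \cite{DSZ} for a topological approach to this step). The proof in \cite{Gi} imports both, together with a weak Birkhoff normal form and small divisor bounds from \cite{GG}. Recently Chen \cite{Ch} obtained solutions with unbounded $H^s$ norm for $\omega=1$, $W=0$ by another mechanism. There a binary tree of right triangles is driven by one harmonic of a one dimensional solution, whose frequency is tuned by means of the Birkhoff coordinates of the integrable NLS equation.

Our aim is to prove the theorems of \cite{Gi} from scratch by elementary means. The mechanism is as follows. A unit of mass travels along a spiral $\beta_1,\dots,\beta_N$. At the $j$-th step it takes energy from a mode $\alpha_j$ of size about $L$, through a rectangle $\zeta\beta_j\beta_{j+1}\alpha_j$. By Pythagoras' theorem it reaches frequencies of size $\sqrt N L$, so the squared $H^s$ norm passes from about $NL^{2s}$ to about $N^sL^{2s}$. The common vertex $\zeta$ has low frequency and can therefore carry a very large amplitude. Its self-interaction would destroy the resonance, but we cancel it by taking two spirals and joining them with one more rectangle. The mean position of the travelling mass is then a uniformly convex function of time until it has covered a tenth of the spiral.

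Several ingredients have precedents. The restriction of the resonant system to a set closed under completing rectangles, the reduction by equal amplitudes and the use of $\ell^1$ come from \cite{CKSTT}; see also \cite{CF} for averaging in $\ell^1$. The dilation of the lattice comes from \cite{GG}, and its use against the potential from \cite{Gi}. A common vertex with a tuned frequency, which turns four-wave into three-wave interactions, appears in \cite{Ch}. Chains of orthogonal increments were used by Chabert \cite{Cha} for a linear equation. Our parabolic initial profile imitates the couplings for perfect state transfer in spin chains \cite{CDEL}. The convexity argument is in the spirit of the virial identity \cite{Gl} and of positive commutator methods for cascades \cite{MM}. The contributions of this paper are the model \eqref{toy} and the inequality of Proposition \ref{prop:orbit}.

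\subsection{Main results}
We expand $u=\sum_{n\in\Z^2}u_ne^{\ii(n_1x_1+\omega n_2x_2)}$ and set
\[
\|u\|_{H^s}^2:=\sum_{n\in\Z^2}\langle n\rangle^{2s}|u_n|^2,\qquad \langle n\rangle:=\max\{1,|n|\},\qquad L^2=H^0 .
\]
Convolution is normalized by $(W*u)_n=W_nu_n$. Our first statement is \cite[Theorem 1.2]{Gi}.

\begin{theorem}\label{thm:weak}
Let $s>1$, $s_0>0$, and let $W\in H^{s_0}$ have real Fourier coefficients. Let $\omega\ge1$ satisfy
\begin{equation}\label{notbad}
\liminf_{q\to\infty}\ q\operatorname{dist}(q\omega,\Z)=0,
\end{equation}
as almost every $\omega$ does. For every $\cK\ge\cK_0(s)$ there is a smooth solution of \eqref{NLS} on an interval $[0,T]$ such that
\[
\|u(0)\|_{L^2}\le\cK^{-1},\qquad \frac{\|u(T)\|_{H^s}}{\|u(0)\|_{H^s}}\ge\cK,\qquad 0<T\le(\cK\omega^s)^c,\qquad c:=3+\frac6{s-1}.
\]
\end{theorem}

That \eqref{notbad} holds almost everywhere is a case of Khinchin's theorem \cite{Kh}.

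\begin{remark}
The exponent $c$ does not depend on $\omega$, $W$, $s_0$ or $\cK$. In \cite{Gi} it is called universal. This has to be read with $s$ fixed, since the proof given there yields an exponent at least $4s/(s-1)$. We do not claim a bound uniform as $s\downarrow1$ either.
\end{remark}

For the second statement, consider for $\tau>0$ the inequality
\begin{equation}\label{dioph}
|q\omega-p|\le q^{-1-\tau},\qquad p,q\in\N\ \text{not necessarily coprime}.
\end{equation}

\begin{definition}
Let $\cA_\tau$ be the set of $\omega\ge1$ for which \eqref{dioph} has infinitely many solutions. Let $\cS_\tau\subset\cA_\tau$ be the set of $\omega\ge1$ for which, for every large enough $Q$, it has a solution with $Q\le q\le Q^{\log Q}$. Given $s>1$, put $\cS:=\bigcup_{\tau>2s}\cA_\tau$.
\end{definition}

The next result is \cite[Theorem 1.3]{Gi}, with an explicit choice of the sets whose existence is asserted there.

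\begin{theorem}\label{thm:strong}
Let $s>1$, $s_0>2s$, and let $W\in H^{s_0}$ have real Fourier coefficients. The set $\cS$ has Hausdorff dimension $(1+s)^{-1}$. For every $\omega\in\cS$ and all $\cK,\mu>0$ there is a smooth solution of \eqref{NLS} on an interval $[0,T]$ such that
\[
\|u(0)\|_{H^s}\le\mu,\qquad\|u(T)\|_{H^s}\ge\cK.
\]
For every $\tau>2s$ the subset $\cS_\tau\subset\cS$ has Hausdorff dimension $2(2+\tau)^{-1}$. If $\omega\in\cS_\tau$, $\mu\le1$ and $\cK\ge\cK_0(s,s_0,\tau,\omega,W)$, one can take
\begin{equation}\label{time}
0<T\le\exp\left(\frac1{\tau-2s}\Big(\frac{\cK\omega^s}{\mu}\Big)^{\beta}\right),\qquad\beta:=\frac{21}{s-1}.
\end{equation}
\end{theorem}

\begin{remark}
Every rational $\omega\ge1$ satisfies \eqref{notbad} and lies in every $\cS_\tau$. The case $\omega=1$, $W=0$ thus gives a new proof of the main theorem of \cite{CKSTT} and of the polynomial time bound of \cite{GK}.
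\end{remark}

\subsection{Plan of the paper}
We build the frequency set in Section \ref{sec:set} and prove the energy transfer for the resonant model in Section \ref{sec:model}. Section \ref{sec:approx} compares this model with \eqref{NLS}. Theorems \ref{thm:weak} and \ref{thm:strong} follow in Sections \ref{sec:growth} and \ref{sec:strong} from two choices of the parameters. Outside results are used only to measure the sets of $\omega$.

\section{Proof of the main results}

Throughout, $N$ is an integer larger than a suitable absolute constant. We write $f\lesssim g$ for $f\le Cg$, where $C$ is absolute, or depends only on $s$ when $H^s$ norms are involved.

\subsection{The set $\Lambda$}\label{sec:set}
Rectangles are always non-degenerate, and their vertices are listed in cyclic order. Let $\Lambda\subset\R^2$ be finite and let $\cR$ be a family of rectangles with vertices in $\Lambda$. We call $(\Lambda,\cR)$ \emph{admissible} if
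\begin{itemize}
\item[(P1)] no three points of $\Lambda$ are collinear;
\item[(P2)] every right triangle with vertices in $\Lambda$ consists of three vertices of a rectangle of $\cR$.
\end{itemize}
In that case every rectangle with three vertices in $\Lambda$ belongs to $\cR$.

\begin{lemma}\label{lem:add}
Let $(\Lambda,\cR)$ be admissible, and let $x\ne y$ be points of $\Lambda$ such that $[x,y]$ is not a side of a rectangle of $\cR$. Let $v$ be the rotation of $y-x$ by a right angle, and put $x'=x+tv$, $y'=y+tv$. For all but $O(|\Lambda|^2)$ real numbers $t$, the points $x',y'$ are not in $\Lambda$ and $(\Lambda\cup\{x',y'\},\cR\cup\{xyy'x'\})$ is admissible.
\end{lemma}

\begin{proof}
By (P2) and the assumption on $[x,y]$, the lines $\ell_x=x+\R v$ and $\ell_y=y+\R v$ meet $\Lambda$ only at $x$ and at $y$ respectively. Hence $x',y'\notin\Lambda$ for $t\neq0$.

Take distinct $m,n\in\Lambda$. A point that is collinear with $m,n$, or forms a right triangle with them, lies on one of four curves: the line $mn$, the circle with diameter $[m,n]$, or one of the perpendiculars to $[m,n]$ at its endpoints. Each curve other than $\ell_x$ contains $x'$ for at most two values of $t$, which we discard. The line $mn$ is not $\ell_x$, since it has two points in $\Lambda$. If the perpendicular at $m$, say, is $\ell_x$, then $m=x$ and $n$ is on the line $xy$. So $n=y$ by (P1), and the triangle $x'xy$ is part of the new rectangle. The point $y'$ is treated in the same way.

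There remain the triples $x',y',m$ with $m\in\Lambda$. A right angle at $x'$ forces $m\in\ell_x$, that is $m=x$. Likewise a right angle at $y'$ forces $m=y$. A right angle at $m$ is a quadratic equation in $t$ with leading coefficient $|v|^2$, and collinearity occurs for exactly one $t$. We discard these values too.
\end{proof}

\begin{proposition}\label{prop:set}
Let $R:=N^{3N}$. There is an admissible pair $(\Lambda,\cR)$, with $\Lambda\subset\Z^2\setminus\{0\}$, made of the $4N+2$ points
\[
\zeta^\pm,\qquad\eta^\pm,\qquad\alpha_1^\pm,\dots,\alpha_{N-1}^\pm,\qquad\beta_1^\pm,\dots,\beta_N^\pm
\]
and the rectangles $\zeta^+\zeta^-\eta^-\eta^+$ and $\zeta^\pm\beta_j^\pm\beta_{j+1}^\pm\alpha_j^\pm$, $1\le j<N$. It satisfies
\begin{equation}\label{sizes}
\begin{gathered}
|\zeta^\pm|,\,|\eta^\pm|,\,|\beta_1^\pm|\lesssim R,\qquad|\alpha_j^\pm|\lesssim RN^2,\qquad|\beta_j^\pm|\lesssim RN^{5/2},\\
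|\beta_j^\pm|\gtrsim RN^{5/2}\quad\text{for }j\ge1+N/20.
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Fix a unit square $\zeta^+\zeta^-\eta^-\eta^+$ with vertices in $\Z^2\setminus\{0\}$. Add two points $\beta_1^\pm\in\Z^2\setminus\{0\}$ one after the other, each avoiding finitely many lines and circles, so that the six points and the square are admissible. This choice does not depend on $N$.

We now build the two spirals one after the other, omitting the sign. Suppose $\beta_j$ has been constructed, with $j<N$. The segment $[\zeta,\beta_j]$ is not a side of a rectangle built so far: $\beta_1$ lies in none of them, and for $j\ge2$ the segment is a diagonal of the only one containing $\beta_j$. We apply Lemma \ref{lem:add} with $x=\zeta$, $y=\beta_j$, and call the new points $\alpha_j=x'$, $\beta_{j+1}=y'$. We require
\[
t\in N^{-3}\Z,\qquad N^2\le t\,|\beta_j-\zeta|\le2N^2,
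\]
so that $N^2\le|\alpha_j-\zeta|\le2N^2$. Such a choice is possible. Indeed, by induction,
\begin{equation}\label{pyth}
|\beta_j-\zeta|^2=|\beta_1-\zeta|^2+\sum_{k<j}|\alpha_k-\zeta|^2\in\big[(j-1)N^4,\,4jN^4\big].
\end{equation}
Thus $t$ ranges in an interval of length at least $1/(2\sqrt N)$. This gives at least $\frac12N^{5/2}-1$ candidates, and only $O(N^2)$ of them are excluded.

By induction, $\alpha_j,\beta_{j+1}\in N^{-3j}\Z^2$. These points are nonzero, being at distance at least $N^2$ from the fixed point $\zeta$. Multiply the whole configuration by $R$. Then \eqref{sizes} follows from \eqref{pyth}, which also holds for $j=N$.
\end{proof}

\subsection{The resonant model}\label{sec:model}
The resonant system of the square torus is
\begin{equation}\label{res}
-\ii\dot r_n=\mathcal N(r)_n:=\sum_{\substack{k-l+m=n\\|k|^2-|l|^2+|m|^2=|n|^2}}r_k\bar r_lr_m,\qquad n\in\Z^2.
\end{equation}
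When $k-l+m=n$, we have $|k|^2-|l|^2+|m|^2-|n|^2=-2(k-l)\cdot(m-l)$. So the triple $(k,l,m)$ is resonant exactly when $l\in\{k,m\}$ or $klmn$ is a rectangle. The triples of the first kind contribute $(2M-|r_n|^2)r_n$, where $M=\sum_k|r_k|^2$. Each rectangle $klmn$ with vertex $n$ contributes $2r_k\bar r_lr_m$. By (P2), resonant triples in $\Lambda^3$ have $n\in\Lambda$, and only the rectangles of $\cR$ occur.

We look for a solution that vanishes outside $\Lambda$ and takes the same values on both spirals:
\begin{equation}\label{ansatz}
\big(r_{\zeta^\pm},\,r_{\eta^\pm},\,r_{\alpha_j^\pm},\,r_{\beta_j^\pm}\big)=e^{2\ii Mt}\,(z,\,w,\,a_j,\,b_j).
\end{equation}
Then \eqref{res} reduces to the following system, which conserves $M$:
\begin{equation}\label{toy}
\begin{aligned}
-\ii\dot b_j&=-|b_j|^2b_j+2\bar z\,a_{j-1}b_{j-1}+2z\,\bar a_jb_{j+1},&&1\le j\le N,\\
-\ii\dot a_j&=-|a_j|^2a_j+2z\,\bar b_jb_{j+1},&&1\le j<N,\\
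-\ii\dot z&=(2|w|^2-|z|^2)z+2S,&&S:=\textstyle\sum_{j=1}^{N-1}a_jb_j\bar b_{j+1},\\
-\ii\dot w&=(2|z|^2-|w|^2)w.
\end{aligned}
\end{equation}
Here $a_0=a_N=b_0=b_{N+1}=0$. The square $\zeta^+\zeta^-\eta^-\eta^+$ only produces the frequency shifts $2|w|^2$ and $2|z|^2$. Put
\[
P_j:=\Big(1-\frac jN\Big)\Big(1+\frac{2j}N\Big),\qquad0\le j\le N,
\]
so that $P_0=1$, $P_N=0$ and $0\le P_j\le9/8$. We take the initial datum
\begin{equation}\label{datum}
z=N^2,\qquad w=N^2/\sqrt2,\qquad a_j=\sqrt{P_j}\ \ (1\le j<N),\qquad b_1=1,\qquad b_j=0\ \ (j\ge2).
\end{equation}

\begin{proposition}\label{prop:orbit}
Let $N\ge20$. For the solution of \eqref{toy}, \eqref{datum} there is a time $T_0\in(0,1/N]$ such that
\[
\sum_{j\ge1+N/20}|b_j(T_0)|^2\ge\frac1{20}.
\]
\end{proposition}

\begin{proof}
We follow the mean position $X:=\sum_j(j-1)|b_j|^2\ge0$.

\smallskip\noindent\textbf{Conserved quantities.} With $I_j:=\Im(\bar za_jb_j\bar b_{j+1})$, the equations give
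\[
\frac{d}{dt}|a_j|^2=4I_j,\qquad\frac{d}{dt}|b_j|^2=4(I_j-I_{j-1}),\qquad\frac d{dt}|z|^2=\dot X=-4\Im(\bar zS),\qquad\frac d{dt}|w|^2=0.
\]
Hence, at all times,
\begin{equation}\label{cons}
\sum_j|b_j|^2=1,\qquad|a_j|^2=P_j-\sum_{k>j}|b_k|^2\ \ (0\le j\le N),\qquad|z|^2=N^4+X,\qquad2|w|^2=N^4.
\end{equation}
In particular the solution is global, and $-\ii\dot z=-Xz+2S$.

\smallskip\noindent\textbf{The second derivative.} Differentiate $S$. The terms containing $\bar z$ add up to
\[
2\ii\bar z\sum_{j=1}^{N-1}\big(a_{j-1}a_jb_{j-1}\bar b_{j+1}-a_ja_{j+1}b_j\bar b_{j+2}\big)=0,
\]
because the sum telescopes. The other terms give $-\ii\dot S=E-2zB$, where
\begin{align*}
B&:=\sum_{j=1}^{N-1}\Big(|a_j|^2|b_j|^2-|a_j|^2|b_{j+1}|^2-|b_j|^2|b_{j+1}|^2\Big),\\
E&:=\sum_{j=1}^{N-1}\big(|b_{j+1}|^2-|b_j|^2-|a_j|^2\big)a_jb_j\bar b_{j+1}.
\end{align*}
Differentiating $\dot X=-4\Im(\bar zS)$, we obtain
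\begin{equation}\label{virial}
\ddot X=8|z|^2B+8|S|^2-4\Re\big(\bar z(XS+E)\big).
\end{equation}

\smallskip\noindent\textbf{Convexity.} By \eqref{cons}, $|a_j|^2-|a_{j-1}|^2=P_j-P_{j-1}+|b_j|^2$ for $1\le j\le N$. Summation by parts gives
\[
B=\sum_{j=1}^N(P_j-P_{j-1})|b_j|^2+\Big(\sum_{j=1}^N|b_j|^4-\sum_{j=1}^{N-1}|b_j|^2|b_{j+1}|^2\Big).
\]
The bracket is nonnegative by the Cauchy--Schwarz inequality. Since $P_j-P_{j-1}=N^{-1}-(4j-2)N^{-2}$, it follows that
\[
B\ge\frac1N-\frac{4X+2}{N^2}.
\]
Moreover $|a_j|^2\le9/8$ and $\sum_j|b_j||b_{j+1}|\le1$, so $|S|\le3/2$ and $|E|\le9/2$.

As long as $X\le N/10$, we have $B\ge1/(2N)$ and $X+3\le N/4$. Using $|z|\ge N^2$ in \eqref{virial},
\[
\ddot X\ge\frac{4|z|^2}N-6|z|(X+3)\ge\frac{4|z|^2}N-\frac32N|z|\ge\frac{5|z|^2}{2N}\ge2N^3.
\]
Since $X(0)=\dot X(0)=0$, we get $X(t)\ge N^3t^2$ until $X$ first equals $N/10$. This therefore happens at a time $T_0\in(0,1/N]$. At that time
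\[
\frac N{10}=X\le\frac N{20}+N\sum_{j\ge1+N/20}|b_j|^2 .\qedhere
\]
\end{proof}

From now on $r(t)$ is the solution of \eqref{res} given by \eqref{ansatz} and \eqref{datum}. By \eqref{cons} and \eqref{res}, for all $t$,
\begin{equation}\label{rbounds}
M\le4N^4,\qquad\|r(t)\|_{\ell^1}\lesssim N^2,\qquad\|\dot r(t)\|_{\ell^1}\le\|r(t)\|^3_{\ell^1}\lesssim N^6.
\end{equation}

\subsection{The approximation argument}\label{sec:approx}
Write $\|W\|:=\|W\|_{H^{s_0}}$, so that $|W_n|\le\|W\|\langle n\rangle^{-s_0}$. Let $\varepsilon\in(0,1]$ and $p,q\in\N$ satisfy
\begin{equation}\label{H}
\vartheta:=\omega q\,|q\omega-p|+\|W\|q^{-s_0}\le\varepsilon^2e^{-N^4},\qquad q\ge e^{N^4}+\|W\|.
\end{equation}
Then $|q\omega-p|<1$, hence $q\le p\le2\omega q$. For $n\in\Z^2$ put $n^*:=(pn_1,qn_2)$, so that
\begin{equation}\label{dil}
q|n|\le|n^*|\le2\omega q|n|.
\end{equation}
The linear frequency of the mode $n^*$ in \eqref{NLS} is
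\[
\lambda_n=p^2|n|^2+d_n,\qquad d_n:=(\omega^2q^2-p^2)n_2^2+W_{n^*}.
\]
We seek $u$ with Fourier support in $p\Z\times q\Z$, in the form
\begin{equation}\label{uy}
u_{n^*}(t)=\varepsilon\,e^{\ii\lambda_nt}\,y_n(\varepsilon^2t).
\end{equation}
Then \eqref{NLS} is equivalent to
\begin{equation}\label{yeq}
-\ii\dot y_n=F(t,y)_n:=\sum_{k-l+m=n}y_k\bar y_ly_m\,e^{\ii\Omega_{klm}t},\qquad\Omega_{klm}:=\frac{\lambda_k-\lambda_l+\lambda_m-\lambda_n}{\varepsilon^2}.
\end{equation}
Since $\Omega_{klm}$ is real and $\ell^1$ is a convolution algebra,
\begin{equation}\label{lip}
\|F(t,y)-F(t,y')\|_{\ell^1}\le3\max\{\|y\|_{\ell^1},\|y'\|_{\ell^1}\}^2\,\|y-y'\|_{\ell^1}.
\end{equation}
So \eqref{yeq} has a unique solution as long as its $\ell^1$ norm stays bounded. For $\sigma>0$ and the norm $|y|_\sigma:=\sum_n\langle n\rangle^\sigma|y_n|$ we also have $|F(t,y)|_\sigma\le C_\sigma\|y\|_{\ell^1}^2|y|_\sigma$. Hence a finitely supported datum gives a smooth $u$ on the whole interval of existence.

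\begin{proposition}\label{prop:approx}
Assume \eqref{H}. The solution of \eqref{yeq} with $y(0)=r(0)$ exists on $[0,T_0]$ and satisfies $\|y(t)-r(t)\|_{\ell^1}\le1/10$ there.
\end{proposition}

\begin{proof}
Put $\delta:=e^{-N^4/2}$. If $n\in\Lambda-\Lambda+\Lambda$ and $n\ne0$, then \eqref{sizes} and \eqref{H} give
\[
|d_n|\le3\omega q|q\omega-p|\,|n|^2+\|W\|q^{-s_0}\le CN^{6N+5}\vartheta\le\delta\varepsilon^2 .
\]
Also $|d_0|=|W_0|\le q$. Now let $(k,l,m)\in\Lambda^3$ and $n=k-l+m$.
\begin{itemize}
\item If the triple is resonant, then $n\in\Lambda$, so $n\neq 0$ and $|\Omega_{klm}|\le4\delta$.
\item If not, $|k|^2-|l|^2+|m|^2-|n|^2$ is a nonzero integer, so $|\Omega_{klm}|\ge p^2-4q\ge\delta^{-1}$.
\end{itemize}
For $t\le T_0\le1$ consider
\[
D(t):=\int_0^t\big(F(t',r(t'))-\mathcal N(r(t'))\big)\,dt'.
\]
For the resonant triples we use $|e^{\ii\Omega_{klm}t'}-1|\le4\delta$. For the others we integrate by parts once. By \eqref{rbounds},
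\[
\|D(t)\|_{\ell^1}\lesssim\delta\sup_{[0,T_0]}\big(\|r\|^3_{\ell^1}+\|r\|^2_{\ell^1}\|\dot r\|_{\ell^1}\big)\lesssim\delta N^{10}.
\]
We have
\[
y(t)-r(t)=\ii\int_0^t\big(F(t',y(t'))-F(t',r(t'))\big)\,dt'+\ii D(t).
\]
As long as $\|y-r\|_{\ell^1}\le1$, the Lipschitz constant in \eqref{lip} is $O(N^4)$. Gronwall's lemma and $T_0\le1/N$ then give
\[
\|y(t)-r(t)\|_{\ell^1}\le CN^{10}e^{-N^4/2}e^{CN^3}\le\frac1{10}.
\]
By continuity, the solution exists and obeys this bound up to $T_0$.
\end{proof}

\subsection{Growth of the Sobolev norms}\label{sec:growth}

\begin{lemma}\label{lem:growth}
Let $s>1$, assume \eqref{H}, and put $G:=(qR)^sN^{2s+1/2}$. There is a smooth solution of \eqref{NLS} on an interval $[0,T]$, with $0<T\le\varepsilon^{-2}N^{-1}$, such that
\[
\|u(0)\|_{L^2}\le2\varepsilon N^2,\qquad\|u(0)\|_{H^s}\le C_s\,\omega^s\varepsilon G,\qquad\|u(T)\|_{H^s}\ge C_s^{-1}N^{(s-1)/2}\varepsilon G,
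\]
where $C_s\ge1$ depends only on $s$.
\end{lemma}

\begin{proof}
Define $u$ by \eqref{uy} and Proposition \ref{prop:approx}, and let $T=\varepsilon^{-2}T_0$. The $L^2$ bound follows from $M\le4N^4$. By \eqref{datum}, \eqref{sizes} and \eqref{dil},
\[
\|u(0)\|_{H^s}^2\lesssim\varepsilon^2(\omega qR)^{2s}\big(N^4+N\cdot N^{4s}\big)\lesssim\omega^{2s}\varepsilon^2G^2.
\]
By Propositions \ref{prop:orbit} and \ref{prop:approx}, the $\ell^2$ norm of $y(T_0)$ on the modes $\beta_j^+$ with $j\ge1+N/20$ is at least $20^{-1/2}-1/10>1/10$. These modes satisfy $|(\beta_j^+)^*|\gtrsim qRN^{5/2}$. Therefore
\[
\|u(T)\|_{H^s}\gtrsim\varepsilon(qR)^sN^{5s/2}=N^{(s-1)/2}\varepsilon G.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Take
\[
N:=\big\lceil(C_s^2\cK\omega^s)^{2/(s-1)}\big\rceil,\qquad\varepsilon:=(2\cK N^2)^{-1}.
\]
For $\cK\ge\cK_0(s)$ the integer $N$ is large enough. By \eqref{notbad} there are pairs $(p,q)$ with $q\to\infty$ and $q|q\omega-p|\to0$. Since $s_0>0$, one of them satisfies \eqref{H}. Lemma \ref{lem:growth} gives $\|u(0)\|_{L^2}\le\cK^{-1}$ and $\|u(T)\|_{H^s}\ge\cK\|u(0)\|_{H^s}$. Finally, after enlarging $\cK_0(s)$,
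\[
T\le4\cK^2N^3\le(\cK\omega^s)^{3+6/(s-1)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:strong}}\label{sec:strong}
Let $\omega\in\cA_\tau$ with $\tau>2s$, and put $\kappa:=\min\{\tau,s_0\}-2s>0$. We may assume that $\mu\le1$ and that $\cK$ is large in terms of $s,s_0,\tau,\omega,W$. Take
\[
N:=\big\lceil(C_s^2\cK\omega^s/\mu)^{2/(s-1)}\big\rceil,
\]
choose a solution $(p,q)$ of \eqref{dioph} with $q\ge e^{N^5}$, and set $\varepsilon:=\mu/(C_s\omega^sG)\le1$. Since $C_s\omega^s/\mu\le N^{(s-1)/2}$, we have for large $N$
\begin{equation}\label{eps}
\varepsilon^{-2}\le N^{s-1}G^2=N^{5s+6sN}q^{2s}\le e^{N^2}q^{2s}.
\end{equation}
By \eqref{dioph}, $\vartheta\le(\omega+\|W\|)q^{-2s-\kappa}$. Hence
\[
\varepsilon^{-2}\vartheta\le(\omega+\|W\|)\,e^{N^2-\kappa N^5}\le e^{-N^4},
\]
and both conditions in \eqref{H} hold for large $N$. Lemma \ref{lem:growth} gives $\|u(0)\|_{H^s}\le\mu$ and $\|u(T)\|_{H^s}\ge\cK$.

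If $\omega\in\cS_\tau$, the definition with $Q=e^{N^5}$ lets us choose $q\le e^{N^{10}}$. Then \eqref{eps} gives $T\le\exp(3sN^{10})$. As $N^{10}$ is at most a constant depending on $s$ times $(\cK\omega^s/\mu)^{20/(s-1)}$, the bound \eqref{time} follows for large $\cK$.

\smallskip\noindent\textbf{Hausdorff dimensions.}
The Jarn\'ik--Besicovitch theorem \cite[Theorem 10.3]{Fa} states that $\dim_H\cA_\tau=2/(2+\tau)$ for $\tau>0$. The sets $\cA_\tau$ decrease with $\tau$, so $\cS$ is a countable union of them and $\dim_H\cS=1/(1+s)$. It also follows that $\dim_H\cS_\tau\le2/(2+\tau)$.

For the lower bound we use the classical Cantor construction, with scales that do not grow too fast. We need the following estimate \cite[Example 4.6]{Fa}. Let $[1,2]=E_0\supset E_1\supset\cdots$ be finite unions of disjoint closed intervals whose maximal length tends to zero. Suppose each interval of $E_{k-1}$ contains at least $m_k\ge2$ intervals of $E_k$, separated by gaps at least $g_k$, where $0<g_{k+1}<g_k$. Then
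\begin{equation}\label{cantor}
\dim_H\bigcap_kE_k\ge\liminf_{k\to\infty}\frac{\log(m_1\cdots m_{k-1})}{-\log(m_kg_k)}.
\end{equation}

Put $\gamma:=2+\tau$, take $Q_1$ large, and define $\log Q_{k+1}=(\log Q_k)^{3/2}$. Let $E_k$ be the union of those closed intervals of radius $(2Q_k)^{-\gamma}$ that lie in $E_{k-1}$ and have center $p/q$ with $q\in[Q_k,2Q_k]$ prime. The centers lie in $(1,2)$, so these fractions are reduced. Distinct centers are at least $(2Q_k)^{-2}$ apart, and we can take $g_k=1/(8Q_k^2)$.

For $k\ge2$, each interval of $E_{k-1}$ contains at least $Q_k(2Q_{k-1})^{-\gamma}$ intervals of $E_k$ for each such prime. By Chebyshev's bound there are $\gtrsim Q_k/\log Q_k$ primes in $[Q_k,2Q_k]$. So we can take $m_1=2$ and
\[
m_k=\big\lfloor c_\tau\,Q_k^2\,Q_{k-1}^{-\gamma}/\log Q_k\big\rfloor\qquad(k\ge2)
\]
for some $c_\tau>0$. Then $\log m_{k-1}=(2+o(1))\log Q_{k-1}$ and $-\log(m_kg_k)=(\gamma+o(1))\log Q_{k-1}$. By \eqref{cantor}, $\dim_H\bigcap_kE_k\ge2/\gamma$.

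It remains to see that $\bigcap_kE_k\subset\cS_\tau$. For $\omega$ in the intersection, \eqref{dioph} has a solution with $q\in[Q_k,2Q_k]$ for every $k$. Given a large $Q$, choose $k$ with $Q_{k-1}<Q\le Q_k$. Then
\[
Q\le q\le2\exp\big((\log Q)^{3/2}\big)\le Q^{\log Q}.
\]
Thus $\dim_H\cS_\tau=2/(2+\tau)$, and the proof of Theorem \ref{thm:strong} is complete.\qed

\end{document}
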